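# A short proof of the late-time tail for one-dimensional waves with an inverse power potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costin and Huang found the late-time asymptotics of $\psi_{tt}-\psi_{xx}+V\psi=0$ when $V$ equals $\mathrm{const}_\pm\,x^{-m}$ near $\pm\infty$ and $m\ge3$ is an integer. We give a short proof that uses no low-energy expansion, no special functions and no separate treatment of high energies. It covers all real exponents $\alpha>2$ and potentials that are only asymptotic to a power. It also gives the leading term in closed form, with optimal spatial weights in the remainder.

## 1. Introduction

### The theorem

Let $V\in C^1(\mathbb R)$ be real, let $A=-\partial_x^2+V$, and write $\langle x\rangle=(1+x^2)^{1/2}$. We assume:

**(H1)** For some $\alpha>2$ and $c_\pm\in\mathbb R$,
$$x^{\alpha}V(\pm x)\to c_\pm,\qquad x^{\alpha+1}\tfrac{d}{dx}\big(V(\pm x)\big)\to-\alpha c_\pm\qquad(x\to+\infty).$$

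**(H2)** $A$ has no eigenvalues and no zero-energy resonance. The latter means that $Au=0$ has no nonzero bounded solution.

Let $\phi_\pm$ be the solution of $Au=0$ that tends to $1$ at $\pm\infty$. By (H2), the constant $W_0=\phi_+\phi_-'-\phi_+'\phi_-$ is nonzero. Put
$$L(x,y)=-\frac{2^{\alpha-1}}{W_0^2}\Big(c_+\phi_-(x)\phi_-(y)+c_-\phi_+(x)\phi_+(y)\Big).$$
Constants implicit in $\lesssim$ depend only on $V$ and $\alpha$.

**Theorem.** *Assume (H1) and (H2). Let $\psi_0,\psi_1\in L^2$ be such that the right-hand sides of the estimates below are finite, and set*
$$\hat r_1(x)=\int L(x,y)\psi_1(y)\,dy,\qquad \hat r_0(x)=-\alpha\int L(x,y)\psi_0(y)\,dy .$$
*Then for $t\ge0$,*
$$\frac{\sin(t\sqrt A)}{\sqrt A}\psi_1(x)=\frac{\hat r_1(x)+R_1(x,t)}{\langle t\rangle^{\alpha}},\qquad
\cos(t\sqrt A)\psi_0(x)=\frac{\hat r_0(x)+R_0(x,t)}{\langle t\rangle^{\alpha+1}},$$
*where $R_j(x,t)\to0$ as $t\to\infty$ for every $x$, and*
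$$\begin{aligned}
\|\langle x\rangle^{-1}\hat r_j\|_\infty&\lesssim\|\langle x\rangle\psi_j\|_1,\\
\|\langle x\rangle^{-\alpha}R_1\|_{L^\infty_{x,t}}&\lesssim\|\langle x\rangle^{\alpha}\psi_1\|_1,\\
\|\langle x\rangle^{-\alpha-1}R_0\|_{L^\infty_{x,t}}&\lesssim\|\langle x\rangle^{\alpha+1}\psi_0\|_1+\|\langle x\rangle^{\alpha+1}\psi_0'\|_1 .
\end{aligned}$$
*If $(c_+,c_-)\ne(0,0)$, then $\hat r_j\not\equiv0$ for all data outside a closed subspace of codimension one or two.*

### Previous results

The rate $t^{-\alpha}$ was predicted by Ching, Leung, Suen and Young [2]. Donninger and Schlag [6] proved the upper bounds for $2<\alpha\le4$.

The best previous result I know for this problem is Theorem 1 of Costin and Huang [4]. There $\alpha=m\ge3$ is an integer, $V$ is $m+2$ times differentiable, and $V$ is exactly a power near $\pm\infty$. Their three estimates have weight exponents $2,\ m+2,\ m+3$ where ours have $1,\ m,\ m+1$, so their theorem follows from the one above. (They print the last two estimates with $\le$, but prove them with $\lesssim$; see Remark 2.) They also sketch extensions to finite sums of powers and to corrections of size $O(|x|^{-m-\delta})$ with $\delta>3$.

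I know of no other proof of their theorem. Related results in three dimensions [1, 9, 11] use energy or microlocal methods and smoother data, and do not contain it.

### What is new

The main contribution is the proof. The weaker hypotheses, the closed formula for $L$ and the optimal weights are by-products.

The proof in [4] takes a Laplace transform in $t$ and an inverse Laplace transform in $x$, and analyses the resulting ODE of order $m$. This gives expansions of the Jost solutions containing $\varepsilon^{m-2}\log\varepsilon$, $\varepsilon^{2m-4}\log^2\varepsilon$ and $\varepsilon^{m-1}\log\varepsilon$. The remainders are estimated with $m+1$ derivatives in several regimes. The first two terms cancel in the Green function, and the third produces the tail.

We start from a form of the spectral measure in which a factor $k^2$ is explicit. Then only the *leading* singularity of the Jost solutions matters. We record that singularity by one number, the coefficient of the tail of the Fourier transform. This number obeys the product and quotient rules (§3), and it can be read off from the Volterra equation (§4). The theorem then follows by dominated convergence (§5).

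The ingredients have classical origins:

- The Fourier representation of Jost solutions is Marchenko's [10, 5].
- Wiener's lemma and this form of the spectral measure were used for Schrödinger and Klein–Gordon decay in [8, 12, 7]. The factor $\omega$ and the use of the scattering relation in Lemma 3 follow [7].
- Algebras of functions with prescribed tails come from probability theory, notably from Chover, Ney and Wainger [3]. We prove the variant we need.

## 2. Classical facts

We quote two things.

**Wiener's lemma** [13]. Let $F(k)=c+\int e^{2iks}g(s)\,ds$ with $g\in L^1(\mathbb R)$ and $c\neq0$. If $F$ has no real zeros, then $1/F$ has the same form.

**Jost solutions** [5, 10]; see also [7, §§2–3]. Let $V$ be real with $\langle x\rangle V\in L^1$. For real $k$, the equation $Af=k^2f$ has solutions $f_\pm=e^{\pm ikx}h_\pm(x,k)$ with $h_\pm\to1$ and $\partial_xh_\pm\to0$ at $\pm\infty$. The function $h_+$ is the sum of the Neumann series of
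$$h_+(x,k)=1+\int_x^\infty\frac{e^{2ik(z-x)}-1}{2ik}\,V(z)h_+(z,k)\,dz, \tag{1}$$
and $h_-$ is obtained by the reflection $x\mapsto-x$. Replacing $k$ by $-k$ conjugates $f_\pm$. The Wronskian $W(k)=f_+f_-'-f_+'f_-$ is nonzero for $k\ne0$. The spectrum of $A$ in $[0,\infty)$ is purely absolutely continuous, and for $k>0$ the resolvent $(A-k^2-i0)^{-1}$ has kernel
$$\mathcal G(x,y)=f_+(\max(x,y),k)\,f_-(\min(x,y),k)/W(k).$$

Note that $f_\pm(x,0)=\phi_\pm(x)$ and $W(0)=W_0$. We will use the standard identity
$$\operatorname{Im}\mathcal G=k\Sigma,\qquad \Sigma(k;x,y):=\sum_\pm\frac{f_\pm(x,k)\overline{f_\pm(y,k)}}{|W(k)|^2}. \tag{2}$$
To check it, put $u=\mathcal G(\cdot,x)$ and $v=\overline{\mathcal G(\cdot,y)}$. The function $u'v-uv'$ is constant apart from jumps at $x$ and $y$, which add up to $2i\operatorname{Im}\mathcal G(x,y)$. Its value at $+\infty$ minus its value at $-\infty$ is $2ik\Sigma$.

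In particular, $\Sigma$ is real and even in $k$. Since $A$ has no eigenvalues, Stone's formula shows that for continuous $\varphi$ with $|\varphi(\lambda)|\le C\langle\lambda\rangle^{-1}$,
$$\varphi(A)\ \text{ has kernel }\ \frac1\pi\int_{\mathbb R}\varphi(k^2)\,k^2\,\Sigma(k;x,y)\,dk. \tag{3}$$

## 3. An algebra of tails

Put $\beta=\alpha-1$. If $F(k)=\int e^{2iks}d\mu(s)$ for a finite measure $\mu$, let $\|F\|$ be the total variation of $\mu$. This norm is submultiplicative. It is unchanged by conjugation and by multiplication by $e^{iak}$, $a\in\mathbb R$.

Consider functions
$$F(k)=c+\int_{\mathbb R}e^{2iks}g(s)\,ds,\qquad g\in L^1(\mathbb R)\cap C^2(\mathbb R\setminus\{0\}).$$
We call $g$ the *density* of $F$. For $\rho\ge0$ set
$$[F]_\rho=\max_{0\le j\le2}\ \sup_{|s|>\rho}|s|^{\beta+j}|g^{(j)}(s)|.$$
Let $\mathcal A$ consist of those $F$ with $[F]_0<\infty$ for which there is a number $\tau(F)$, the *tail* of $F$, such that
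$$g^{(j)}(s)=\big(\tau(F)+o(1)\big)\frac{d^j}{ds^j}s^{-\beta}\qquad(s\to+\infty,\quad j=0,1,2).$$
The space $\mathcal A$ is complete in the norm $\|F\|+[F]_0$, because having a limit at $+\infty$ is preserved under uniform convergence.

Let $\mathcal A_+$ be the subspace where $g(s)=0$ for $s<0$. The density of $\overline F$ is $\overline{g(-s)}$, so
$$F\in\mathcal A_+\ \Longrightarrow\ \overline F\in\mathcal A,\quad[\overline F]_\rho=[F]_\rho,\quad\tau(\overline F)=0. \tag{4}$$

**Lemma 1.** (a) *$\mathcal A$ and $\mathcal A_+$ are algebras. There is $C_0=C_0(\beta)\ge1$ such that for all $F_1,F_2\in\mathcal A$ and $\rho\ge0$,*
$$[F_1F_2]_{4\rho}\le C_0\big([F_1]_\rho\|F_2\|+\|F_1\|[F_2]_\rho\big),\qquad
\tau(F_1F_2)=\tau(F_1)F_2(0)+F_1(0)\tau(F_2).$$

(b) *If $F\in\mathcal A$ has no real zeros and $c\ne0$, then $1/F\in\mathcal A$ and $\tau(1/F)=-\tau(F)/F(0)^2$.*

*Proof.* (a) The density of $F_1F_2$ is $c_1g_2+c_2g_1+g_1*g_2$. Only the last term needs an argument.

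Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi(s)=0$ for $|s|\le\frac14$ and $\chi(s)=1$ for $|s|\ge\frac13$. Given $|\sigma|>4\rho$, write $g_i=a_i+b_i$ with $a_i(s)=\chi(s/\sigma)g_i(s)$. Then $a_i\in C^2(\mathbb R)$ and
$$\|a_i^{(j)}\|_\infty\le C(\beta)\,[F_i]_\rho\,|\sigma|^{-\beta-j}\qquad(j\le2).$$
The function $b_1*b_2$ vanishes near $\sigma$. Hence $g_1*g_2$ is $C^2$ there, and
$$(g_1*g_2)^{(j)}(\sigma)=\int a_1^{(j)}(\sigma-r)g_2(r)\,dr+\int a_2^{(j)}(\sigma-r)b_1(r)\,dr .$$
Since $|b_1|\le|g_1|$, this gives the inequality.

Now multiply by $\sigma^{\beta+j}$ and let $\sigma\to+\infty$. For fixed $r$ we eventually have $a_i^{(j)}(\sigma-r)=g_i^{(j)}(\sigma-r)$ and $b_1(r)=g_1(r)$. By dominated convergence, $g_1*g_2$ contributes $\tau(F_1)\int g_2+\tau(F_2)\int g_1$ to the tail. The product rule follows because $F_i(0)=c_i+\int g_i$.

(b) By Wiener's lemma, $1/F$ can be approximated in $\|\cdot\|$ by elements $E\in\mathcal A$ with density in $C_c^\infty$. Choose $E$ so that $N=1-EF$ satisfies $\|N\|\le1/(2C_0)$. Part (a) with $\rho=0$ and induction give $[N^n]_0\le n2^{1-n}[N]_0$. Hence the series $1/F=E\sum_{n\ge0}N^n$ converges in $\mathcal A$. The formula for the tail follows from the product rule and $\tau(1)=0$. ∎

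## 4. The tails of the Jost solutions and the Wronskian

**Lemma 2.** *For every $x$, the function $h_\pm(x,\cdot)$ belongs to $\mathcal A_+$. With $\xi=\max(\mp x,0)$,*
$$\|h_\pm(x,\cdot)\|+[h_\pm(x,\cdot)]_{2\xi}\lesssim1+\xi,\qquad
\tau\big(h_\pm(x,\cdot)\big)=\frac{c_\pm}{\beta}\,\phi_\pm(x).$$
*In particular, $|\phi_\pm(x)|\lesssim\langle x\rangle$.*

*Proof.* By reflection it suffices to treat $h_+$.

*The series at $k=0$.* Let $v_0=M_0=1$ and
$$v_{n+1}(x)=\int_x^\infty(z-x)V(z)v_n(z)\,dz,\qquad M_{n+1}(x)=\int_x^\infty(z-x)|V(z)|M_n(z)\,dz .$$
Then $\phi_+=\sum v_n$. The weight $w(x)=1+\max(-x,0)$ satisfies $(z-x)w(z)\le w(x)(1+|z|)$ for $z\ge x$. Induction gives
$$M_n(x)\le\frac{w(x)}{n!}\Big(\int_x^\infty(1+|z|)|V(z)|\,dz\Big)^n,\qquad\text{so}\qquad\sum_nM_n(x)\lesssim w(x).$$

*The density of $h_+$.* The fraction in (1) equals $\int_0^{z-x}e^{2ikr}dr$, which has norm $z-x$. Thus the $n$th term of the Neumann series has norm at most $M_n(x)$, and $\|h_+(x,\cdot)\|\lesssim w(x)$.

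The integral operator in (1) maps the constant $1$ to the function with density $q_0(x+s)$ on $s\ge0$, where $q_0(x)=\int_x^\infty V$. On densities supported in $s\ge0$ it acts by
$$(Tb)(x,s)=\int_x^\infty V(z)\int_0^{\min(s,\,z-x)}b(z,s-r)\,dr\,dz .$$
Identify a bounded continuous function $q$ on $\mathbb R$ with the function $(x,s)\mapsto q(x+s)$, and put $Bq=\sum_{n\ge0}T^nq$. Then $h_+$ has density $Bq_0$ on $s\ge0$. We need three properties of $B$.

(i) In the integral defining $T$ we have $z+(s-r)\ge x+s$. By induction,
$$|T^nq(x,s)|\le M_n(x)\sup_{z\ge x+s}|q(z)|,\qquad\text{so}\qquad|Bq(x,s)|\lesssim w(x)\sup_{z\ge x+s}|q(z)|.$$

(ii) If $p>0$ and $s^pq(s)\to\ell$ as $s\to+\infty$, then $s^pBq(x,s)\to\ell\phi_+(x)$.

Indeed, for $s\ge2|x|+1$, (i) gives $s^p|T^nq(z,s-r)|\le C_qM_n(z)$ on the domain of integration. Dominated convergence and induction give $s^pT^nq(x,s)\to\ell v_n(x)$. The same bound allows us to sum over $n$.

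(iii) If $q'$ is also bounded and continuous, then $\partial_sBq=B(q'+\tilde q)$, where $\tilde q(x)=\int_x^\infty Vq$.

Indeed,
$$\partial_sTb=T\partial_sb+\int_{x+s}^\infty V(z)b(z,0)\,dz,$$
and $T^nq(z,0)=0$ for $n\ge1$. Therefore $\partial_sT^nq=T^nq'+T^{n-1}\tilde q$ for $n\ge1$. By (i), the differentiated series converges uniformly in $s$.

*Conclusion.* By (iii), $\partial_s^jBq_0=Bq_j$ for $j=1,2$, where, as $x\to+\infty$,
$$q_1=-V+\int_x^\infty Vq_0=-V+O(x^{2-2\alpha}),$$
$$q_2=-V'-Vq_0+\int_x^\infty Vq_1=-V'+O(x^{1-2\alpha}).$$
Since $\alpha>2$, (H1) gives
$$q_j(s)=\Big(\frac{c_+}{\beta}+o(1)\Big)\frac{d^j}{ds^j}s^{-\beta}\qquad(s\to+\infty,\quad j=0,1,2).$$
Now (ii) gives the tail. Since $x+s\ge s/2$ for $s>2\xi$, (i) gives $[h_+(x,\cdot)]_{2\xi}\lesssim w(x)$. For $0<s\le2\xi$ the functions $Bq_j(x,s)$ are bounded, so $[h_+(x,\cdot)]_0<\infty$. ∎

**Lemma 3.** *The function $|W|^{-2}$ belongs to $\mathcal A$, and*
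$$|W(k)|\gtrsim\langle k\rangle,\qquad\tau(|W|^{-2})=-\frac{c_++c_-}{\beta W_0^2},\qquad
\sup_{x\in\mathbb R}\Big\|\frac{kf_\pm(x,k)}{W(k)}\Big\|<\infty .$$

*Proof.* In this proof $h_\pm$ without arguments means $h_\pm(0,k)$. Put
$$I_\pm(k)=\int_{\pm z>0}V(z)h_\pm(z,k)\,dz.$$
The bounds of Lemma 2 are uniform on $\pm z\ge0$. By dominated convergence, $I_\pm\in\mathcal A_+$ and $\tau(I_\pm)=\frac{c_\pm}\beta I_\pm(0)$.

Differentiating (1) gives $\partial_xh_+(0,k)=-I_+-2ik(h_+-1)$. With the reflected identity, this yields
$$\pm f_\pm'(0,k)=ik(2-h_\pm)-I_\pm. \tag{5}$$
Let $\omega=(1-2ik)^{-1}=\int_0^\infty e^{2iks}e^{-s}ds$. Both $\omega$ and $1-\omega=-2ik\omega$ lie in $\mathcal A_+$ and have tail $0$. By (5),
$$\omega W=\omega\,(h_+I_-+h_-I_+)+(1-\omega)(h_++h_--h_+h_-)\in\mathcal A_+ .$$
Since $1-\omega$ vanishes at $k=0$, the second summand has value $0$ there and tail $0$. The product rule therefore gives
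$$\tau(\omega W)=\frac{c_++c_-}{\beta}\,W_0.$$

By (H2), $\omega W$ has no real zeros. By the Riemann–Lebesgue lemma, it tends to $1$ at infinity. Hence $|W|\gtrsim\langle k\rangle$, and $\omega W$ is invertible in $\mathcal A$. The claims about $|W|^{-2}$ follow from (4) and Lemma 1, since
$$|W|^{-2}=\omega\,\overline\omega\,\big(\omega W\cdot\overline{\omega W}\big)^{-1}.$$

For the last claim it suffices to consider $f_+$. When $x\ge0$, it follows from Lemma 2 and $k/W=k\omega/(\omega W)\in\mathcal A$. When $x\le0$, use the scattering relation
$$\frac{2ikf_+}{W}=\frac{\widetilde W}{W}f_--\overline{f_-},\qquad\widetilde W=f_+\overline{f_-'}-f_+'\overline{f_-}.$$
It is verified by taking Wronskians with $f_-$ and $\overline{f_-}$. By (4) and (5), $\omega\widetilde W\in\mathcal A$, so $\widetilde W/W\in\mathcal A$. Finally, $\|f_-(x,\cdot)\|\lesssim1$ for $x\le0$ by Lemma 2. ∎

## 5. Proof of the theorem

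By Lemmas 2 and 3, $|\Sigma|\lesssim\langle x\rangle\langle y\rangle\langle k\rangle^{-2}$. Hence
$$H(t,x,y)=\frac1\pi\int_{\mathbb R}e^{-ikt}\,\Sigma(k;x,y)\,dk$$
is continuous, real, and bounded in $t$. By (3),
$$\frac{1-\cos(t\sqrt A)}{A}\ \text{ has kernel }\ H(0,x,y)-H(t,x,y). \tag{6}$$
The two propagators are the first two time derivatives of this operator.

**Step 1: $H$ at late times.** Write
$$\Sigma=\sum_\pm e^{\pm ik(x-y)}P_\pm,\qquad P_\pm=h_\pm(x,k)\,\overline{h_\pm(y,k)}\,|W|^{-2}\in\mathcal A.$$
If $g_\pm$ is the density of $P_\pm$, Fourier inversion gives
$$H(t,x,y)=\sum_\pm g_\pm\Big(\frac{t\mp(x-y)}2\Big).$$
In particular, $H$ is $C^2$ in $t$ for $|t|\ne|x-y|$.

Put $d=\langle x\rangle+\langle y\rangle$. Apply Lemma 1(a) twice, starting from $\rho=2d$, and use (4) and Lemmas 2 and 3. This gives
$$[P_\pm]_{32d}\lesssim\langle x\rangle\langle y\rangle,\qquad
\tau(P_\pm)=\frac{\phi_\pm(x)\phi_\pm(y)}{W_0^2}\Big(\frac{c_\pm}\beta-\frac{c_++c_-}\beta\Big).$$
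Thus $\tau(P_+)+\tau(P_-)=L(x,y)/(\beta2^\beta)$. For fixed $x,y$ we obtain
$$-t^{\alpha}\,\partial_tH\to L(x,y),\qquad-t^{\alpha+1}\,\partial_t^2H\to-\alpha L(x,y)\qquad(t\to\infty). \tag{7}$$
If $t>100d$, the arguments of $g_\pm$ exceed $t/3>32d$. Therefore
$$t^{\alpha}|\partial_tH|+t^{\alpha+1}|\partial_t^2H|\lesssim\langle x\rangle\langle y\rangle\qquad(t>100d). \tag{8}$$

**Step 2: the kernels are bounded.** By (2) and Lemma 3, $\|k^2\Sigma\|\lesssim1$ uniformly in $x,y$. So $\partial_tH$ has total variation $\lesssim1$ on $t\in\mathbb R$. As $H$ is bounded in $t$, this forces $|\partial_tH|\lesssim1$.

Apply (6) to $\psi\in C_c^\infty$ and differentiate in $t$. Dominated convergence gives
$$u(t,x):=\frac{\sin(t\sqrt A)}{\sqrt A}\psi(x)=\int K_1(t,x,y)\psi(y)\,dy,\qquad K_1=-\partial_tH,\quad|K_1|\lesssim1. \tag{9}$$
Since $u_{tt}-u_{xx}=-Vu$, d'Alembert's formula gives
$$\cos(t\sqrt A)\psi(x)=u_t(t,x)=\frac{\psi(x+t)+\psi(x-t)}2-\frac12\int_{x-t}^{x+t}V(z)\,u(t-|x-z|,z)\,dz .$$
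By (9) and $V\in L^1$, the last term is a linear functional of $\psi$ of size $\lesssim\|\psi\|_1$. It is therefore integration against a bounded function:
$$\cos(t\sqrt A)\psi(x)=\frac{\psi(x+t)+\psi(x-t)}2+\int K_0(t,x,y)\psi(y)\,dy,\qquad|K_0|\lesssim1. \tag{10}$$
If $\psi$ is supported in $\{y:t>100d\}$, then (8) allows us to differentiate (9) under the integral. So we may take $K_0=-\partial_t^2H$ wherever $t>100d$.

By density, (9) extends to $\psi\in L^1\cap L^2$, and (10) extends to $\psi$ with $\psi,\psi'\in L^1$.

**Step 3: conclusion.** Use (8) when $t>100d$. Otherwise use $|K_j|\lesssim1$ and $\langle t\rangle\lesssim\langle x\rangle\langle y\rangle$. For all $t\ge0$ this gives
$$\langle t\rangle^{\alpha}|K_1|\lesssim\langle x\rangle^{\alpha}\langle y\rangle^{\alpha},\qquad
\langle t\rangle^{\alpha+1}|K_0|\lesssim\langle x\rangle^{\alpha+1}\langle y\rangle^{\alpha+1}. \tag{11}$$
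Also $|L|\lesssim\langle x\rangle\langle y\rangle$, which proves the estimate for $\hat r_j$. By (9) and (10),
$$R_1=\int\big(\langle t\rangle^\alpha K_1-L\big)\psi_1\,dy,$$
$$R_0=\int\big(\langle t\rangle^{\alpha+1}K_0+\alpha L\big)\psi_0\,dy+\frac{\langle t\rangle^{\alpha+1}}2\sum_\pm\psi_0(x\pm t).$$
Both integrals satisfy the claimed bounds by (11). They tend to $0$ by (7) and dominated convergence.

For the remaining terms, $\psi_0$ vanishes at infinity and $\langle t\rangle\lesssim\langle x\rangle\langle x\pm t\rangle$. Hence
$$\langle t\rangle^{\alpha+1}|\psi_0(x\pm t)|\lesssim\langle x\rangle^{\alpha+1}\int_{|y|\ge|x\pm t|}\langle y\rangle^{\alpha+1}|\psi_0'(y)|\,dy .$$
This also satisfies the claimed bound and tends to $0$ as $t\to\infty$.

Finally, $\phi_+$ and $\phi_-$ are linearly independent. So $\hat r_j\equiv0$ if and only if
$$c_+\int\phi_-\psi_j=c_-\int\phi_+\psi_j=0.$$
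When $(c_+,c_-)\ne(0,0)$, these are one or two independent continuous linear conditions on the data. ∎

## 6. Remarks

**1. The weights are optimal.** Let $\psi\ge0$ be a smooth bump of integral $1$ supported in $[y,y+\varepsilon]$, and let $t\ge1$. D'Alembert's formula, finite propagation speed and (9) give $u(t,y+t)=\frac12+O(\varepsilon)$, uniformly in $t$ and $y$. By (10), $\cos(t\sqrt A)\psi\ge\frac1{2\varepsilon}-O(1)$ somewhere in $[y+t,y+t+\varepsilon]$. Fix a small $\varepsilon$, take $y=0$ or $y=-t$, and let $t\to\infty$. This shows that the exponents $\alpha$ and $\alpha+1$ cannot be lowered on either side of the remainder estimates.

**2. The constants must depend on $V$.** Take $V\ge0$ with $c_+>0$ and replace it by $\varepsilon V$. As $\varepsilon\to0$, we have $\phi_\pm\to1$ locally uniformly and $W_0\sim\varepsilon\int V$. So $R_1(x,0)=-\hat r_1(x)$ has size $1/\varepsilon$ for a fixed nonnegative bump $\psi_1$.

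**3. A check of the coefficient.** Radial waves on a Schwarzschild background have $V=2Mr^{-3}(1-2M/r)$, with $x$ the tortoise coordinate. Here $\alpha=3$, $c_+=2M$, $c_-=0$, $\phi_-=r/(2M)$ and $W_0=1/(2M)$. Thus $L=-8M\,r(x)r(y)$, which agrees with the constant in Price's law [9, Theorem 1.1].
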